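# A short proof that a strongly ℵ₁-free ℵ₁-coseparable group need not be ℵ₁-separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eklof and Shelah proved it consistent that there is a strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$ with $\operatorname{Ext}(A,\mathbb Z^{(\omega)})=0$ which is not $\aleph_1$-separable. We give a simpler proof. The group is defined explicitly from a $\clubsuit$-sequence in the ground model, and a single forcing lemma gives both the countable chain condition and the failure of $\aleph_1$-separability.

## 1. Introduction

All groups are abelian. A group $A$ is:

- *$\aleph_1$-free* if its countable subgroups are free;
- *strongly $\aleph_1$-free* if every countable subset lies in a countable free subgroup with $\aleph_1$-free quotient;
- *$\aleph_1$-separable* if every countable subset lies in a countable free direct summand;
- *Whitehead* if $\operatorname{Ext}(A,\mathbb Z)=0$, and *$\aleph_1$-coseparable* if $\operatorname{Ext}(A,\mathbb Z^{(\omega)})=0$.

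**Theorem.** *If ZFC is consistent, then so is ZFC $+\ 2^{\aleph_0}=\aleph_2$ together with the following statement. There is a strongly $\aleph_1$-free $\aleph_1$-coseparable group $A$ of cardinality $\aleph_1$ with a countable subgroup $B$ such that $A/B$ is $\aleph_1$-free and $B$ is not a direct summand of $A$. In fact, some homomorphism $B\to\mathbb Z$ does not extend to $A$, so $A/B$ is not even Whitehead.*

Such an $A$ is not $\aleph_1$-separable. If $B$ lay in a countable summand $D$, then $D/B$ would be free, so $B$ would be a summand of $D$ and hence of $A$.

**Previous work.** Shelah [9] proved the consistency of non-free Whitehead groups using MA $+\ \neg$CH. Under that axiom, every strongly $\aleph_1$-free group of cardinality $\aleph_1$ is $\aleph_1$-separable (see [2]). By Poór and Shelah [8], $\aleph_0$-uniformization of all ladder systems already makes all these groups $\aleph_1$-coseparable, and so excludes a pair $(A,B)$ as above.

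The Theorem, without its last sentence, is due to Eklof and Shelah [2, Theorem 1]. It answers [1, p. 454, Problem 5]. Theirs is the only earlier proof I know. They first force a ladder system and an auxiliary function $\varphi$, from which $A$ is defined. They then iterate posets of finite partial homomorphisms. To rule out a projection onto $B$, they synchronize the lengths of the partial ladders and partial homomorphisms in their conditions, and extend both kinds of coordinate together. The chain condition needs a separate argument, which is written out for a related construction in [3].

**What is new.** The contribution is the proof, which is simpler in three ways.

1. *The group is not generic.* The preliminary forcing and the function $\varphi$ are removed. All iterands have the same form, and no ladder is built during the argument.
2. *Conditions have no length parameters.* They are finite partial solutions of congruences in three variables, subject to two rules. The synchronization in $(\dagger)$ and $(\dagger\dagger)$ of [2] disappears.
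3. *One argument replaces two.* Lemma 4 gives both the chain condition for the whole iteration and the property that prevents splitting. Neither it nor its proof mentions $A$.

The last sentence of the Theorem comes at no extra cost.

**Borrowed ideas.** Our relations are those of [2] with $\varphi(\delta,n)=n$. Also from [2] are the finite support iteration, the preparation of conditions for Fodor's lemma, and the use of a fresh generator of $B$ to satisfy one equation. Applying a ground-model guessing sequence to a $\Delta$-system of conditions is familiar from work on club principles, such as [4].

Besides basic forcing, Fodor's lemma and the $\Delta$-system lemma [7], we use two classical results.

- **Jensen** [6]. In $L$, GCH holds, and for every stationary $E\subseteq\omega_1$ there is a $\diamondsuit_E$-sequence. This is a sequence $(Y_\delta:\delta\in E)$ such that for each $X\subseteq\omega_1$ the set $\{\delta\in E:X\cap\delta=Y_\delta\}$ is stationary.
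- **Pontryagin** [5, Theorem 19.1]. A countable torsion-free group is free if all its subgroups of finite rank are free.

## 2. The combinatorial statement

Let the ground model satisfy $V=L$. Fix a stationary, co-stationary set $E\subseteq\omega_1$ of limit ordinals greater than $\omega$. Put $T=\omega_1\setminus(\omega\cup E)$. Thus $\omega_1$ is the disjoint union of $\omega$, $E$ and $T$, and $T$ is stationary.

For each $\delta\in E$ choose a *ladder* $L_\delta=\{\delta_0<\delta_1<\cdots\}\subseteq T$, cofinal in $\delta$, so that

$$\text{every uncountable }X\subseteq T\text{ contains some }L_\delta. \tag{$\clubsuit$}$$

To do this, take a $\diamondsuit_E$-sequence. Choose $L_\delta\subseteq Y_\delta\cap T$ if $Y_\delta\cap T$ is cofinal in $\delta$, and otherwise use infinite successor ordinals. For any uncountable $X\subseteq T$, some $Y_\delta$ equals $X\cap\delta$ and is cofinal in $\delta$, which gives $(\clubsuit)$.

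Note that $L_\delta\cap\alpha$ is finite for $\alpha<\delta$. In particular, distinct ladders have finite intersection.

Let $\pi_0<\pi_1<\cdots$ be the primes, and let $C=\mathbb Z^{(\omega)}$.

**Proposition.** *There is a c.c.c. forcing extension in which $2^{\aleph_0}=\aleph_2$ and the following hold.*

**(I)** *For every $c:E\times\omega\to C$ there is $f:\omega_1\to C$ such that, for all $\delta\in E$ and $n<\omega$,*

$$f(\delta)+f(\delta_n)+f(n)\equiv c(\delta,n)\pmod{\pi_nC}. \tag{$*_{\delta,n}$}$$

**(II)** *Every function $T\to\mathbb Z$ is constant on an infinite subset of some $L_\delta$.*

We deduce the Theorem in Section 3 and prove the Proposition in Section 4.

## 3. The group

Work in the extension given by the Proposition. Let $W$ be the rational vector space with basis $(x_\xi:\xi<\omega_1)$. Let $A$ be the subgroup generated by all the $x_\xi$ and all the elements

$$y_{\delta,n}=\frac{x_\delta+x_{\delta_n}+x_n}{\pi_n}\qquad(\delta\in E,\ n<\omega).$$

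Let $B=\bigoplus_{n<\omega}\mathbb Zx_n$. Clearly $|A|=\aleph_1$.

**Lemma 1.** *$A$ is strongly $\aleph_1$-free, and $A/B$ is $\aleph_1$-free.*

*Proof.* Let $\mathrm{pr}_\alpha:W\to W$ delete the coordinates below $\alpha$, and put $A_\alpha=A\cap\ker\mathrm{pr}_\alpha$. These countable groups increase to $A$, and $A_0=0$. Each $a\in A$ can be written as

$$a=a_0+\sum_{(\delta,n)\in I}m_{\delta,n}\,y_{\delta,n},$$

where $a_0$ has integer coordinates, $I$ is finite, and $0<m_{\delta,n}<\pi_n$. If $(\delta,n)\in I$, then the $x_\delta$-coordinate of $a$ is not an integer, since the primes are distinct. In particular $A_\omega=B$. So it suffices to show that $A/A_\alpha\cong\mathrm{pr}_\alpha(A)$ is $\aleph_1$-free for every $\alpha\notin E$.

Fix a finite $D\subseteq[\alpha,\omega_1)$. Every $\delta\in E\cap D$ exceeds $\alpha$. Hence there is $N$ such that, for $\delta\in E\cap D$ and $n\ge N$, the point $\delta_n$ lies above $\alpha$, outside $D$, and on no other ladder indexed in $E\cap D$.

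Suppose $\mathrm{pr}_\alpha(a)$ is supported in $D$, and let $(\delta,n)\in I$. If $\delta<\alpha$, then $\mathrm{pr}_\alpha(y_{\delta,n})=0$. If $\delta\ge\alpha$, then $\delta\in D$, because the $x_\delta$-coordinate is nonzero. In that case also $n<N$. Otherwise $y_{\delta,n}$ would be the only term of the sum involving $x_{\delta_n}$, so that coordinate would be nonzero too.

Consequently $\pi_0\cdots\pi_N\,\mathrm{pr}_\alpha(a)\in\bigoplus_{\xi\in D}\mathbb Zx_\xi$. Every finite rank subgroup of $\mathrm{pr}_\alpha(A)$ is supported in some such $D$, so it embeds in a free group and is free. Apply Pontryagin's criterion. ∎

**$A$ is $\aleph_1$-coseparable.** Let $\sigma:M\to A$ be an epimorphism with kernel $C$. Then $M$ is torsion-free, so $M\subseteq\mathbb Q\otimes M$. Choose preimages $u_\xi$ of $x_\xi$ and $v_{\delta,n}$ of $y_{\delta,n}$, and put

$$c(\delta,n)=\pi_nv_{\delta,n}-u_\delta-u_{\delta_n}-u_n\in C.$$

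Take $f$ from (I), and define a linear map $s:W\to\mathbb Q\otimes M$ by $s(x_\xi)=u_\xi+f(\xi)$. Then

$$s(y_{\delta,n})=v_{\delta,n}+\frac{f(\delta)+f(\delta_n)+f(n)-c(\delta,n)}{\pi_n}\in v_{\delta,n}+C.$$

So $s$ maps $A$ into $M$ and splits $\sigma$.

**The homomorphism $B\to\mathbb Z$ given by $x_n\mapsto\lfloor\pi_n/2\rfloor$ does not extend to $A$.** Suppose $h$ extends it. By (II) there are $\delta\in E$ and $k\in\mathbb Z$ with $h(x_{\delta_n})=k$ for infinitely many $n$. For these $n$,

$$\pi_n\,h(y_{\delta,n})=h(x_\delta)+k+\lfloor\pi_n/2\rfloor.$$

For large $n$ the right side lies strictly between $0$ and $\pi_n$, a contradiction.

Thus $B$ is not a summand of $A$. The exact sequence $\operatorname{Hom}(A,\mathbb Z)\to\operatorname{Hom}(B,\mathbb Z)\to\operatorname{Ext}(A/B,\mathbb Z)$ shows that $A/B$ is not Whitehead. This proves the Theorem from the Proposition.

## 4. The forcing

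### One step

For a finite partial function $f$ from $\omega_1$ to $C$, write $E_f=E\cap\operatorname{dom}f$. Given $c:E\times\omega\to C$, let $Q_c$ be the set of such $f$, ordered by reverse inclusion, that satisfy:

- **(Q1)** If $\delta\in E_f$ and $\delta_n\in\operatorname{dom}f$, then $n\in\operatorname{dom}f$ and $(*_{\delta,n})$ holds.
- **(Q2)** If $\gamma,\delta\in E_f$ are distinct, then $L_\gamma\cap L_\delta\subseteq\operatorname{dom}f$.

The next two lemmas do not use $(\clubsuit)$. They hold in every forcing extension, with $\omega_1$, $E$, $T$ and the ladders taken from the ground model.

**Lemma 2.** *For $f\in Q_c$ and $\xi<\omega_1$, there is $g\supseteq f$ in $Q_c$ with $\xi\in\operatorname{dom}g$ and $E_g\subseteq E_f\cup\{\xi\}$.*

*Proof.* Assume $\xi\notin\operatorname{dom}f$. If $\xi<\omega$, give it any value.

If $\xi\in T$, then by (Q2) there is at most one pair $(\delta,n)$ with $\delta\in E_f$ and $\delta_n=\xi$. If there is none, give $\xi$ any value. Otherwise add $n$ to the domain if necessary, and solve $(*_{\delta,n})$ for the value at $\xi$.

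If $\xi=\delta\in E$, use the previous cases. First add the finitely many points of $L_\delta\cap\bigcup_{\gamma\in E_f}L_\gamma$. Then add every $n$ for which $\delta_n$ is now in the domain. The value at $\delta$ must satisfy finitely many congruences modulo distinct primes, and the Chinese remainder theorem provides it. ∎

For $\alpha\in T$, call $f$ *$\alpha$-closed* if $\alpha\in\operatorname{dom}f$ and $L_\gamma\cap\alpha\subseteq\operatorname{dom}f$ for all $\gamma\in E_f$ above $\alpha$. This asks for only finitely many points, all in $T$. By Lemma 2, the $\alpha$-closed conditions are dense in $Q_c$.

The next lemma is the reason for the term $f(n)$ in the congruences. When $f(\delta)$ and $f(\delta_n)$ are prescribed by two different conditions, $f(n)$ can reconcile them.

**Lemma 3.** *Let $\delta\in E$, $n<\omega$ and $J=[\delta_n,\delta_{n+1})$. Suppose $f,g\in Q_c$ satisfy:*

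*(a) $f$ is $\delta_n$-closed, $\operatorname{dom}f\subseteq\delta_{n+1}$, and $f{\restriction}\delta_n\subseteq g$;*

*(b) $n\notin\operatorname{dom}g$, and $J$ is disjoint from $\operatorname{dom}g$ and from every $L_\gamma$ with $\gamma\in E_g\setminus\{\delta\}$.*

*Then $f$ and $g$ are compatible.*

*Proof.* Put $t=c(\delta,n)-g(\delta)-f(\delta_n)$ if $\delta\in E_g$, and $t=0$ otherwise. The domain of $f\setminus g$ lies in $J$, so

$$u=f\cup g\cup\{(n,t)\}$$

is a function. We check that $u\in Q_c$.

Call $\gamma\in E_u$, and its ladder, *old* if $\gamma\in E_g$ and *new* otherwise. An old ladder misses $J$, unless it is $L_\delta$, which meets $J$ only in $\delta_n$. A new $\gamma$ lies in $E_f\cap J$, and it exceeds $\delta_n$ because $\delta_n\notin E$. So by closedness every new ladder is contained in $J\cup\operatorname{dom}f$.

For (Q1), let $\gamma\in E_u$ and $\gamma_k\in\operatorname{dom}u$. If $\gamma$ is new, then $\gamma_k\in\operatorname{dom}f$, and (Q1) for $f$ applies. If $\gamma$ is old, then either $\gamma_k\in\operatorname{dom}g$ and (Q1) for $g$ applies, or $(\gamma,k)=(\delta,n)$ and the congruence holds by the choice of $t$.

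For (Q2), two old ladders are handled by $g$, and two new ones by $f$. A point on both an old and a new ladder lies in $\operatorname{dom}f$ or in $J$. In the latter case it is $\delta_n$, which is also in $\operatorname{dom}f$. ∎

### The iteration

Let $P$ be any finite support iteration $\langle P_i,\dot Q_i\rangle$ whose iterands have the form $\dot Q_i=Q_{\dot c_i}$. Its conditions are finite functions $p$ with $p{\restriction}i\Vdash p(i)\in\dot Q_i$ for $i\in\operatorname{dom}p$. We write $q\le p$ when $q$ is stronger than $p$.

Call $p$ *explicit* if every $p(i)$ is the canonical name of a finite function, with which we identify it. Call $p$ *$\alpha$-closed* if, in addition, all these functions are $\alpha$-closed.

For each $\alpha\in T$, the $\alpha$-closed conditions are dense in $P$. This follows by induction on the length. Limit steps are immediate from finite support. If $p\in P_{i+1}$ and $i\in\operatorname{dom}p$, first strengthen $p{\restriction}i$ to decide an $\alpha$-closed extension of $p(i)$ in $\dot Q_i$, and then apply the induction hypothesis in $P_i$.

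**Lemma 4.** *In the ground model, let $S\subseteq T$ be stationary and let $p_\alpha\in P$ for $\alpha\in S$. Then there are $\delta\in E$ with $L_\delta\subseteq S$ and $r\le p_{\delta_0}$ such that*

$$r\Vdash\text{“}p_{\delta_n}\text{ is in the generic filter for infinitely many }n\text{”}.$$

*In particular, $P$ is c.c.c.*

*Proof.* By strengthening, we may assume each $p_\alpha$ is $\alpha$-closed. Let $D_\alpha=\bigcup_{i\in\operatorname{dom}p_\alpha}\operatorname{dom}p_\alpha(i)$, a finite set. By Fodor's lemma there is $\rho<\omega_1$ with $D_\alpha\cap\alpha\subseteq\rho$ for uncountably many $\alpha\in S$. There are only countably many finite partial functions from $\rho$ to $C$. So we can thin out to an uncountable $X\subseteq S$ such that:

1. the sets $\operatorname{dom}p_\alpha$, for $\alpha\in X$, form a $\Delta$-system with root $R$;
2. for each $i\in R$, the function $p_\alpha(i){\restriction}\alpha$ does not depend on $\alpha\in X$;
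3. $D_\alpha\subseteq\beta$ whenever $\alpha<\beta$ are in $X$.

By $(\clubsuit)$ choose $\delta$ with $L_\delta\subseteq X$, and let $r=p_{\delta_0}$. By density it suffices to show that each explicit $q\le r$ is compatible with $p_{\delta_n}$ for all large $n$.

For large $n$, item 1 gives $\operatorname{dom}q\cap\operatorname{dom}p_{\delta_n}=R$. For $i\in R$, consider $f=p_{\delta_n}(i)$ and $g=q(i)$. Hypothesis (a) of Lemma 3 holds by items 2 and 3, since

$$f{\restriction}\delta_n=p_{\delta_0}(i){\restriction}\delta_0\subseteq g.$$

Hypothesis (b) holds for large $n$, because $\operatorname{dom}g$ is finite and $L_\gamma\cap\delta$ is bounded in $\delta$ for every $\gamma\ne\delta$.

Take $n$ large enough for all $i\in R$, and build a common extension of $q$ and $p_{\delta_n}$ coordinate by coordinate. Outside $R$, copy the entry of whichever condition has one. At $i\in R$, the part already built forces both entries into $\dot Q_i$, so Lemma 3 gives a name for a common extension.

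For the last assertion, apply the first to any $\aleph_1$ distinct conditions indexed by $T$. Two of them are then compatible. ∎

### Proof of the Proposition

Use such an iteration $P$ of length $\omega_2$. However the names $\dot c_i$ are chosen, $P$ is c.c.c., so every function $E\times\omega\to C$ in the final extension appears at a stage before $\omega_2$. For $i<\omega_2$, the poset $P_i$ is c.c.c. and its explicit conditions form a dense set of size at most $\aleph_1$. By GCH there are at most $\aleph_2$ nice names over this dense set for such functions. The usual bookkeeping [7, Chapter VIII] therefore lets us arrange that every $c:E\times\omega\to C$ in the final extension is the value of some $\dot c_i$.

**(I) holds.** Let $f_i$ be the union of the generic filter on $Q_{c_i}$. It is total by Lemma 2, and it satisfies all the congruences for $c_i$ by (Q1).

**(II) holds.** Suppose $p\Vdash\dot h:T\to\mathbb Z$. For each $\alpha\in T$ choose $p_\alpha\le p$ deciding $\dot h(\alpha)$. The decided value is constant on a stationary $S\subseteq T$. Lemma 4 gives $\delta\in E$ and $r\le p$ forcing that $\dot h$ takes this value at infinitely many points of $L_\delta$.

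**The continuum is $\aleph_2$.** Since $P$ is c.c.c. with a dense subset of size $\aleph_2$, it forces $2^{\aleph_0}\le\aleph_2$. A condition can be given arbitrary values at an unused $n<\omega$, so by density the $\aleph_2$ functions $f_i{\restriction}\omega$ are distinct.

This proves the Proposition, and with it the Theorem. ∎
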